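\documentclass[runningheads,a4paper]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}

\newcommand{\myparagraph}[1]{\par\smallskip\par\noindent{\bf #1:~}}
\newcommand{\alg}[1]{\mbox{\sf #1}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\opt}{\mathrm{opt}}
\newtheorem{obs}{Observation}

\begin{document}

\mainmatter

\title{Representative Families: Base 2 Is Conditionally Optimal for Near-Linear Weighted $k$-Path}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Base 2 Is Conditionally Optimal for Weighted $k$-Path}
\institute{}

\maketitle

\begin{abstract}
In {\sc Weighted $k$-Path} we seek a lightest simple path on $k$ vertices in a directed graph $G$. Successive improvements in the use of representative families have lowered the base of the running time from $2.851$ to $2$, ending with Nederlof's $2^{k+o(k)}|G|\log|G|$-time algorithm. The usual evidence that the base 2 cannot be lowered was the case $k=|V(G)|$, which is now solvable in subexponential time. We prove a tight conditional lower bound. Suppose that {\sc Weighted $k$-Path} can be solved in time $c^k|G|^{1+o(1)}$ for some $c<2$. Then (i) {\sc Set Cover} with $m$ sets of unbounded size and (ii) {\sc Max-SAT} with $m$ clauses of small logarithmic width can be solved in time $(2-\epsilon)^n m^{O(1)}$, and (iii) directed cycles of every fixed length can be detected in time $O(M^{2-\epsilon})$ in graphs with $M$ arcs. Thus Nederlof's base is optimal among algorithms that are near-linear in the graph, unless all three barriers fall. The proof realizes an extremal weighted representative family by short paths in a Fenwick tree.
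\end{abstract}

\section{Introduction}

Let $\cal S$ be a weighted family of sets of size $p$. A subfamily of $\cal S$ {\em min represents} it if, for every set $Y$ of at most $k-p$ elements, the subfamily contains a lightest member of $\cal S$ that avoids $Y$, whenever there is one. By the skew version of the Two Families Theorem \cite{bollobas,lovasz,frankl}, ${k\choose p}\leq 2^k$ sets always suffice. A dynamic program that builds a solution out of $k$ distinct elements may therefore keep only $2^k$ partial solutions for each of its states. Monien \cite{monien} introduced this idea in order to find paths, and the following problem has been its benchmark ever since.

\myparagraph{Weighted $k$-Path} Given a directed graph $G=(V,E)$, a function $w:E\rightarrow\mathbb{N}$ and a parameter $k\in\mathbb{N}$, find the minimum weight of a simple path on exactly $k$ vertices.

\smallskip
We write $|G|=|V|+|E|$. The dynamic program has $k|V|$ states, so the natural target for the method is a running time of about $2^k|G|$. The tradeoff of Shachnai and Zehavi \cite{sz} between the size of a representative family and the time needed to compute it was a step towards this target, and Nederlof \cite{nederlof} reached it. Is the target the truth? The size bound ${k\choose p}$ is tight, but this constrains only the algorithms that store such families.

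In this paper we give a conditional answer that applies to every algorithm whose dependence on $|G|$ is close to linear. We show that lowering the base 2 would give a breakthrough for each of the following three problems.

\myparagraph{Set Cover} Given a universe $U$ of $n$ elements and a family $\cal S$ of $m$ subsets of $U$, of any size, find the least number of sets in $\cal S$ whose union is $U$.

\myparagraph{Max-SAT} Given $m$ clauses over $n$ Boolean variables, find an assignment that falsifies as few clauses as possible. The {\em width} of a clause is its number of literals.

\myparagraph{$\ell$-Cycle} Given a directed graph with $M$ arcs, decide if it has a simple cycle of length $\ell$.

\subsection{Prior Work}

Table~\ref{tab:known} lists algorithms for {\sc Weighted $k$-Path}, where $O^*$ hides factors polynomial in the input size. Without weights, there are randomized algorithms with running time $O^*(2^k)$ for directed graphs \cite{williams} and $O^*(1.657^k)$ for undirected graphs \cite{bhkk}.

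\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}
\hline
Reference & Bound & Running Time \\ \hline\hline
Monien \cite{monien} & upper & $O^*(k!)$ \\ \hline
Fomin et al.\ \cite{fls} & upper & $O^*(2.851^k)$ \\ \hline
Shachnai and Zehavi \cite{sz}, Fomin et al.\ \cite{flps} & upper & $O^*(2.619^k)$ \\ \hline
Zehavi \cite{zehavi} & upper & $O^*(2.597^k)$ \\ \hline
Tsur \cite{tsur} & upper & $O^*(2.554^k)$ \\ \hline
Nederlof \cite{nederlof} & upper & $2^{k+O(\sqrt{k}\log^2k)}|G|\log|G|$ \\ \hline
{\bf This paper} & {\bf lower} & {\bf no} $(2-\epsilon)^k|G|^{1+o(1)}$ \\ \hline
\end{tabular}\smallskip
\caption{Bounds for {\sc Weighted $k$-Path}. The lower bound is conditional.}
\label{tab:known}
\end{table}

The reason given for expecting the base 2 to be hard to improve was the case $k=|V|$ (see, e.g., \cite{nederlof}). This reason no longer applies. Following the refutation of the Exponential Time Hypothesis \cite{claude,openai}, subexponential algorithms were found for {\sc Directed Hamiltonicity} \cite{kkn}, for the {\sc Traveling Salesperson Problem} \cite{tsp}, and for unweighted {\sc $k$-Path} in undirected graphs (see \cite{kk}).

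The closest work to ours is that of Koana and Kumabe \cite{kk}. They prove that directed {\sc $k$-Path} has a $2^{o(k)}|G|^{O(1)}$-time algorithm if and only if $\mathrm{FPT}=\mathrm{W}[1]$, and that the same holds for {\sc Set Cover} and two other problems. This does not determine the base, and they ask whether improving the base 2 for one of these problems would improve it for the others. Krauthgamer and Trabelsi \cite{kt} gave a reduction from {\sc Set Cover} that preserves the base when the pattern is an arbitrary tree. We know of no earlier lower bound with base 2 for paths.

Our three source problems stand as follows.
\begin{itemize}
\item The Set Cover Conjecture \cite{cygan}, which concerns sets of bounded size, is false \cite{kkn,cmz}, and there are subexponential algorithms for sets of size $o(\log n)$ \cite{cmz}. For general sets the best known base is still 2 \cite{kk}. A $(2-\epsilon)^nm^{O(1)}$-time algorithm would refute the Log-Set Cover Conjecture of \cite{kt}.
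\item {\sc Max-SAT} of fixed width was recently sped up \cite{alppw}. We know of no $(2-\epsilon)^nm^{O(1)}$-time algorithm for width $\kappa\log n$, for any constant $\kappa>0$, even for plain satisfiability.
\item The exponents of the known algorithms for {\sc $\ell$-Cycle} tend to 2 as $\ell$ grows (see, e.g., \cite{ayz97}). The Cycle Hypothesis \cite{ancona} states that for every $\epsilon>0$ there is an $\ell$ for which time $O(M^{2-\epsilon})$ is impossible. Lincoln et al.\ \cite{lvw} related this problem to clique and satisfiability problems.
\end{itemize}

\subsection{Our Results}\label{sec:results}

\begin{theorem}\label{thm:main}
For every $1<c<2$ there is $\gamma_0(c)>0$ with the following property. Suppose that {\sc Weighted $k$-Path} can be solved in time $O(c^k|G|^{1+\gamma})$, where $\gamma\geq0$.
\begin{enumerate}
\item[(i)] If $\gamma\leq\gamma_0(c)$, then there is $\epsilon>0$ such that {\sc Set Cover} can be solved in time $(2-\epsilon)^nm^{O(1)}$.
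\item[(ii)] If $c\cdot 2^\gamma<2$, then there are $\epsilon,\kappa>0$ such that {\sc Max-SAT} with clauses of width at most $\kappa\log n$ can be solved in time $(2-\epsilon)^nm^{O(1)}$.
\item[(iii)] If $c\cdot 2^\gamma<2$, then there is $\epsilon>0$ such that {\sc $\ell$-Cycle} can be solved in time $O(M^{2-\epsilon})$ for every fixed $\ell$.
\end{enumerate}
\end{theorem}
The assumed algorithm is only run on graphs whose weights have $O(\log|G|)$ bits. It may be randomized, in which case so are the resulting algorithms.

\begin{corollary}
Unless the conclusions of (i), (ii) and (iii) all hold, {\sc Weighted $k$-Path} has no algorithm with running time $(2-\epsilon)^k|G|^{1+o(1)}$, for any $\epsilon>0$.
\end{corollary}
This matches the upper bound of \cite{nederlof}. Parts (ii) and (iii) also limit what can be bought with a larger polynomial: raising the exponent of $|G|$ by $\gamma$ lowers the base by a factor of at most $2^\gamma$. Part (i) answers one direction of the question of \cite{kk}, for the weighted problem and near-linear algorithms.

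The theorem has limits. It does not exclude a running time of $(2-\epsilon)^k|G|^{C}$ for a large constant $C$. The proof needs directed arcs and weights of magnitude at least $2^{k-o(k)}$, so it does not determine the best base for unweighted or for undirected graphs.

\myparagraph{Technical Contribution} All three reductions pass through one problem: given a sparse layered graph and $N$ pairs of terminals $(s_i,t_i)$, find a pair at small distance. A path has to record an index $i$, cross the layered graph, and verify that it has arrived at $t_i$. To obtain the base 2 it may spend only $(1+o(1))\log N$ vertices on this, that is, one vertex per bit.

The standard tight example for the Two Families Theorem has the right rate. One side takes $a$ out of $2a$ common elements and the other side takes the rest. But a path cannot use it, since the next arcs of a path depend only on its current vertex, and after walking through the common elements it no longer knows which ones it took. Koana and Kumabe \cite{kk} keep this information by indexing shared vertices with the prefixes of a binary word. Their gadget tests equality and spends several vertices per bit.

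We also use prefixes, but we let disjointness test only an {\em inequality}. This is the situation of the skew Two Families Theorem, and it costs exactly one vertex per bit. The required paths are the query and update paths of a Fenwick tree \cite{fenwick}. The weights then turn the inequality into an equality.

For {\sc Set Cover}, we use the fact that the subset dynamic program is expensive only near its middle layer, as in the reductions to three-way partitioning of \cite{bk,pratt}. We find a block of elements that is untouched near the middle, and let its subsets index the terminal pairs. For {\sc Max-SAT}, we walk along an arithmetic progression that encodes the assignment, and we keep the walk straight by convexity. Convexity arguments of this kind go back to Behrend \cite{behrend}, and were used in fine-grained reductions in \cite{alw,abhs}.

\myparagraph{Organization} Section~\ref{sec:prelim} fixes notation and defines the intermediate problem. Section~\ref{sec:gadget} reduces this problem to {\sc Weighted $k$-Path}. Sections~\ref{sec:cover}, \ref{sec:sat} and~\ref{sec:cycle} prove parts (i), (ii) and (iii) of Theorem~\ref{thm:main}, respectively.

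\section{Preliminaries}\label{sec:prelim}

\begin{definition}\label{def:rep}
Let $\cal S$ be a family of $p$-subsets of a universe, let $w:{\cal S}\rightarrow\mathbb{R}$, and let $k\geq p$. A subfamily $\widehat{\cal S}\subseteq{\cal S}$ {\em min represents} $\cal S$ if, whenever $X\in{\cal S}$ is disjoint from a set $Y$ with $|Y|\leq k-p$, some $\widehat X\in\widehat{\cal S}$ is disjoint from $Y$ and has $w(\widehat X)\leq w(X)$.
\end{definition}

A directed graph is {\em $\ell$-layered} if its vertex set is partitioned into layers $V_0,\ldots,V_\ell$ and each arc goes from some $V_{j-1}$ to $V_j$.

\myparagraph{Pair Distance} Given an $\ell$-layered graph $D$ with arc weights in $\{0,\ldots,W\}$, distinct vertices $s_1,\ldots,s_N\in V_0$, distinct vertices $t_1,\ldots,t_N\in V_\ell$, and an integer $\tau\geq0$, decide if $\dist(s_i,t_i)\leq\tau$ for some $i$.

\smallskip
One search from each $s_i$ solves {\sc Pair Distance} in time $O(N|D|)$. Note that $N\leq|D|$. We may assume that $\tau\leq\ell W$, and that $N\geq2$ by adding isolated terminals.

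\myparagraph{Notation} We work on a word RAM, and logarithms are to base 2. We denote by $H$ the binary entropy function. For $0\leq\alpha\leq1/2$, a set of size $n$ has at most $2^{H(\alpha)n}$ subsets of size at most $\alpha n$. For an integer $v\geq0$, let $\nu(v)$ be the number of ones in its binary expansion. For $v\geq 1$, let $\low(v)$ be the largest power of 2 that divides $v$.

All our reductions are deterministic. If the assumed algorithm is randomized, we repeat each call a number of times logarithmic in the total number of calls and take the majority answer. This does not affect the stated bounds.

\section{A Representative Family Made of Paths}\label{sec:gadget}

This section proves the reduction on which all parts of Theorem~\ref{thm:main} rest.

\begin{theorem}\label{thm:gadget}
Given an instance of {\sc Pair Distance}, we can construct in time $O(|D|+N\log^2N)$ an instance $(G,w,k)$ of {\sc Weighted $k$-Path} and an integer $\tau^*$ such that:
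\begin{itemize}
\item $|G|=O(|D|+N\log N)$ and $k=\log N+\ell+O(1+\log\log N)$.
\item All weights are nonnegative integers of value $O(k(\ell W+1)N\log N)$.
\item $G$ has a simple path on $k$ vertices of weight at most $\tau^*$ if and only if $\dist(s_i,t_i)\leq\tau$ for some $i$.
\end{itemize}
\end{theorem}
We first describe the part of $G$ that does not depend on $D$.

\myparagraph{Some Definitions} Let $a\geq1$ and $h=2a$. The graph $F$ has the vertices $0,1,\ldots,2^h$. For each $v$ with $0<v<2^h$, it has the {\em query arc} $(v-\low(v),v)$ and the {\em update arc} $(v,v+\low(v))$. The vertex $0$ has no incoming arc, the vertex $2^h$ has no outgoing arc, and no arc joins these two vertices.

Let ${\cal X}=\{x: 0\leq x<2^h,\ \nu(x)=a\}$, so $|{\cal X}|={2a\choose a}$. For $x\in{\cal X}$ and a bit position $0\leq i<h$, let $x[i]$ be the number obtained from $x$ by setting bit $i$ to one and all lower bits to zero. Define
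\[A_x=\{x[i]:\mbox{bit $i$ of $x$ is one}\},\qquad B_x=\{x[i]:\mbox{bit $i$ of $x$ is zero}\}.\]
As $\low(x[i])=2^i$, both sets have $a$ elements. For example, if $h=4$ then $A_6=\{4,6\}$, $B_6=\{7,8\}$ and $B_5=\{6,8\}$.

\begin{lemma}\label{lem:fenwick}
For all $x,y\in{\cal X}$:
\begin{enumerate}
\item Every path in $F$ from $0$ to $x$ has at least $a$ arcs. Exactly one has $a$ arcs, and its vertex set is $\{0\}\cup A_x$.
\item Every path in $F$ from $y+1$ to $2^h$ has at least $a$ arcs. Exactly one has $a$ arcs, and its vertex set is $B_y\cup\{2^h\}$.
\item $A_x\cap B_y=\emptyset$ if and only if $x\leq y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A query arc increases $\nu$ by exactly one. An update arc does not increase $\nu$, since adding $\low(v)$ to $v$ clears a nonempty run of ones and sets a single bit. So a path from $0$ to $x$ has at least $a$ arcs, with equality if and only if it consists of query arcs. Each $v$ with $0<v<2^h$ has exactly one incoming query arc. Following these arcs backwards from $x$ clears the ones of $x$ from the lowest to the highest, which visits the elements of $A_x$ and then $0$.

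(2) For $0<v<2^h$ we have $\low(2^h-v)=\low(v)$. Hence the map $v\mapsto2^h-v$ is an isomorphism from $F$ to its reverse. It sends $2^h$ to $0$, and it sends $y+1$ to the bitwise complement $\bar y=2^h-1-y$, which is in $\cal X$. Moreover, $y[i]+\bar y[i]=2^h$ for every $i$, so it sends $B_y$ to $A_{\bar y}$. Now apply (1) to $\bar y$.

(3) The elements of $A_x$ are at most $x$, and those of $B_y$ are larger than $y$. So the sets are disjoint if $x\leq y$. If $x>y$, let $i$ be the highest position where $x$ and $y$ differ. There $x$ has a one and $y$ has a zero, and $x[i]=y[i]\in A_x\cap B_y$.\qed
\end{proof}

The next observation is not used in the proofs, but it explains why the construction reaches the base 2. The family of query paths attains the size bound ${k\choose p}$, and none of its members can be discarded.

\begin{obs}
Let ${\cal S}=\{A_x:x\in{\cal X}\}$, $w(A_x)=-x$ and $k=2a$. Then no proper subfamily of $\cal S$ min represents $\cal S$.
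\end{obs}
Indeed, by Lemma~\ref{lem:fenwick}(3), $A_x$ is the unique lightest member of $\cal S$ that avoids $B_x$.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:gadget}.}
Let $a\geq1$ be the least integer with ${2a\choose a}\geq N$. Since $N>{2a-2\choose a-1}\geq4^{a-1}/(2a-1)$, we have $N\leq2^h=O(N\log N)$. Choose distinct labels $x_1,\ldots,x_N\in{\cal X}$, and let
\[k=h+\ell+3,\qquad \Lambda=\ell W+1,\qquad \Gamma=k2^h\Lambda .\]
We first allow negative weights. The graph $G$ is the disjoint union of $F$ and $D$, with additional arcs and weights as follows.
\begin{itemize}
\item The arcs of $D$ keep their weights.
\item An arc of $F$ has weight $-\Gamma$ if it leaves $0$ or enters $2^h$, and weight $0$ otherwise.
\item For each $i$, we add an {\em entry arc} $(x_i,s_i)$ of weight $-\Lambda(x_i+1)$, and an {\em exit arc} $(t_i,x_i+1)$ of weight $\Lambda x_i$.
\end{itemize}
Every $x\in{\cal X}$ satisfies $0<x<2^h-1$, so the added arcs are not incident to $0$ or to $2^h$. Let $\tau'=\tau-\Lambda-2\Gamma$. As $\tau<\Lambda$, we have $\tau'<-2\Gamma$.

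Suppose that $D$ has a path $Q$ from $s_i$ to $t_i$ of weight at most $\tau$. Go from $0$ to $x_i$ through $A_{x_i}$, take the entry arc, $Q$ and the exit arc, and go from $x_i+1$ to $2^h$ through $B_{x_i}$. By Lemma~\ref{lem:fenwick}, this is a simple path. It has $(a+1)+(\ell+1)+(a+1)=k$ vertices, and its weight is $-2\Gamma-\Lambda+w(Q)\leq\tau'$.

Conversely, let $P$ be a simple path on $k$ vertices of weight at most $\tau'$. It has at most one arc leaving $0$ and at most one arc entering $2^h$. Each of its other arcs has weight at least $-2^h\Lambda$, so their total weight is larger than $-\Gamma$. Since $w(P)<-2\Gamma$, the path contains both arcs of weight $-\Gamma$. Thus it starts at $0$ and ends at $2^h$. If it stayed inside $F$, its weight would be exactly $-2\Gamma$. Therefore $P$ makes at least one excursion into $D$. As $D$ is layered, each excursion consists of an entry arc, $\ell$ arcs of $D$ and an exit arc.

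Let the first excursion leave $F$ at $x_i$, and let the last one return to $F$ at $x_j+1$. By Lemma~\ref{lem:fenwick}(1,2), $P$ has at least $a$ arcs before the first excursion and at least $a$ arcs after the last one. In total it has $k-1=2a+\ell+2$ arcs. Hence there is exactly one excursion, which follows a path $Q$ from $s_i$ to $t_j$, and the two outer parts of $P$ have exactly $a$ arcs each. These parts then contain $A_{x_i}$ and $B_{x_j}$, respectively. Since $P$ is simple, Lemma~\ref{lem:fenwick}(3) gives $x_i\leq x_j$. Finally,
\[w(P)=-2\Gamma-\Lambda+\Lambda(x_j-x_i)+w(Q),\]
so $\Lambda(x_j-x_i)+w(Q)\leq\tau<\Lambda$. It follows that $i=j$ and $w(Q)\leq\tau$.

To remove the negative weights, add $\Gamma$ to the weight of every arc and let $\tau^*=\tau'+(k-1)\Gamma$. All weights are now between $0$ and $2\Gamma$. The remaining bounds follow from $2^h=O(N\log N)$; the labels are found by scanning the numbers below $2^h$.\qed

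\medskip
We use the theorem in the following form.

\begin{corollary}\label{cor:pd}
Suppose that {\sc Weighted $k$-Path} with weights of $O(\log|G|)$ bits can be solved in time $O(c^k|G|^{1+\gamma})$, where $1<c<2$. Then {\sc Pair Distance} with $W\leq|D|^{O(1)}$ can be solved in time
\[2^\ell\, N^{\log c}\,|D|^{1+\gamma}\,(\log|D|)^{O(1)}.\]
\end{corollary}

\begin{proof}
In Theorem~\ref{thm:gadget} we have $|D|\leq|G|=O(|D|\log|D|)$, the weights are at most $|G|^{O(1)}$, and $c^k\leq2^{\ell}N^{\log c}(\log|D|)^{O(1)}$.\qed
\end{proof}

\section{A Reduction from {\sc Set Cover}}\label{sec:cover}

We now prove Theorem~\ref{thm:main}(i). The reduction splits an optimal cover into two large pieces, each covering slightly less than half of the universe, and a bounded number of small pieces. The costs of all such pieces can be tabulated in less than $2^n$ time. The small pieces together miss some set $U_0$ of linear size, and we let a terminal pair specify how $U_0$ is divided between the two large pieces. The vertices of the layered graph then only have to record subsets of $U\setminus U_0$.

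\myparagraph{Some Definitions} Let $\delta=1-\log c\in(0,1)$. Choose the following constants, in this order.
\begin{itemize}
\item $\eta\in(0,1/12]$ with $H(3\eta)\leq\delta/4$.
\item $\theta=1-H(1/2-\eta)$, and $q=\lceil1/\theta\rceil\geq2$.
\item $\beta\in(0,\eta/2]$ with $H(2\beta)\leq\delta/(8q)$, and $g=\lceil1/\beta\rceil$.
\item $\gamma_0(c)=\delta/(16q)$.
\end{itemize}
Assume that $n$ is large and that $\bigcup{\cal S}=U$, and let $\opt$ denote the size of a smallest cover. Call a set $X\subseteq U$ {\em light} if $|X|\leq(1/2-\eta)n$. There are at most $2^{(1-\theta)n}$ light sets.

For a subfamily ${\cal R}\subseteq{\cal S}$, let $f_{\cal R}(X)$ be the least number of sets in $\cal S$ that cover $X\setminus\bigcup{\cal R}$. This function is subadditive, takes values in $\{0,\ldots,n\}$, and satisfies
\begin{equation}\label{eq:upper}
\opt\leq|{\cal R}|+f_{\cal R}(U).
\end{equation}
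If $X\subseteq\bigcup{\cal R}$ then $f_{\cal R}(X)=0$. Otherwise, $f_{\cal R}(X)=1+\min_Sf_{\cal R}(X\setminus S)$, where $S$ ranges over the sets in $\cal S$ that meet $X\setminus\bigcup{\cal R}$. Thus the values on all light sets can be computed in time $2^{(1-\theta)n}(nm)^{O(1)}$.

Given $\cal R$ and $U_0\subseteq U$, let $U_1=U\setminus U_0$ and define a $(g+2)$-layered graph $D({\cal R},U_0)$ as follows. For each $A\subseteq U_0$, it has a terminal $s_A$ in layer $0$ and a terminal $t_A$ in layer $g+2$. For each $Y\subseteq U_1$ and $1\leq j\leq g+1$, it has a vertex $(j,Y)$ in layer $j$. Its arcs, each of weight $f_{\cal R}(X)$, are:
\begin{itemize}
\item $s_{X\cap U_0}\rightarrow(1,X\cap U_1)$, for every light set $X$.
\item $(j,Y)\rightarrow(j+1,Y\cup X)$, for all $1\leq j\leq g$, $Y\subseteq U_1$ and $X\subseteq U_1\setminus Y$ with $|X|\leq2\beta n$. Such a set $X$ is light.
\item $(g+1,U_1\setminus X)\rightarrow t_{U_0\setminus X}$, for every light set $X$.
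\end{itemize}
The paths from $s_A$ to $t_A$, over all $A\subseteq U_0$, correspond exactly to the ordered partitions $(X_0,X_1,\ldots,X_g,X_{g+1})$ of $U$ in which $X_0$ and $X_{g+1}$ are light, and $X_1,\ldots,X_g$ are subsets of $U_1$ of size at most $2\beta n$. Empty parts are allowed. The weight of such a path is $\sum_jf_{\cal R}(X_j)$.

\myparagraph{The Algorithm} Algorithm \alg{CoverAlg} guesses the few sets that are responsible for many elements, and guesses $U_0$ inside one of $q$ blocks.

\begin{algorithm}[!ht]
\caption{\alg{CoverAlg}($U,{\cal S}$)}
\begin{algorithmic}[1]
\STATE partition $U$ into $q$ blocks, each of size $\lfloor n/q\rfloor$ or $\lceil n/q\rceil$.
\FORALL{${\cal R}\subseteq{\cal S}$ with $|{\cal R}|\leq g$}
\STATE compute $f_{\cal R}(X)$ for all light sets $X$.
\FORALL{blocks $K$ and sets $U_0\subseteq K$ with $|K\setminus U_0|\leq3\eta|K|$}
\STATE construct $D({\cal R},U_0)$.
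\FOR{$\tau=0,\ldots,n$}
\STATE use Corollary~\ref{cor:pd} to decide if $\dist(s_A,t_A)\leq\tau$ for some $A\subseteq U_0$; if so, record the number $|{\cal R}|+\tau$.
\ENDFOR
\ENDFOR
\ENDFOR
\STATE return the smallest recorded number.
\end{algorithmic}
\end{algorithm}

\myparagraph{Correctness and Running Time} The next two lemmas give Theorem~\ref{thm:main}(i).

\begin{lemma}
\alg{CoverAlg} returns $\opt$.
\end{lemma}

\begin{proof}
By subadditivity, every path from $s_A$ to $t_A$ has weight at least $f_{\cal R}(U)$. So by (\ref{eq:upper}), every recorded number is at least $\opt$.

Take a smallest cover, and assign each element to one of its sets that contains it. Let $\cal R$ consist of the sets that are assigned more than $\beta n$ elements, so $|{\cal R}|\leq g$. Partition $U$ into {\em atoms} as follows. Each element of $\bigcup{\cal R}$ is an atom by itself. For each set of the cover that is not in $\cal R$, the elements outside $\bigcup{\cal R}$ that are assigned to it form an atom. Every atom has size at most $\beta n$, and the values of $f_{\cal R}$ on the atoms sum to at most $\opt-|{\cal R}|$.

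Add atoms to $X_0$ until the next one would make it not light, and then form $X_{g+1}$ from the remaining atoms in the same way. Both sets have size larger than $(1/2-\eta-\beta)n$. So the set $Z$ of the remaining elements has size at most $(2\eta+2\beta)n\leq3\eta n$. Collect the atoms of $Z$ into groups, closing a group once its size exceeds $\beta n$. This gives at most $3\eta/\beta+1\leq g$ groups, each of size at most $2\beta n$. Call them $X_1,\ldots,X_g$, adding empty groups if necessary.

By averaging, some block $K$ satisfies $|K\cap Z|\leq3\eta|K|$. For $U_0=K\setminus Z$, the partition $(X_0,\ldots,X_{g+1})$ corresponds to a path from $s_A$ to $t_A$, where $A=X_0\cap U_0$. By subadditivity, the weight of this path is at most $\opt-|{\cal R}|\leq n$. Hence a number that is at most $\opt$ is recorded.\qed
\end{proof}

\begin{lemma}
If $\gamma\leq\gamma_0(c)$, then \alg{CoverAlg} runs in time $2^{(1-\delta/(4q))n}(nm)^{O(1)}$.
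\end{lemma}

\begin{proof}
There are at most $(m+1)^g$ choices of $\cal R$. Since $\theta\geq1/q$, computing the tables is within the bound.

Fix $\cal R$, $K$ and $U_0$, and let $u=|U_0|$. Then
\[\tfrac34|K|\leq u\leq|K|\leq n/q+1\leq\min\{\theta n,n/2\}+1.\]
The graph $D=D({\cal R},U_0)$ has $N=2^u=O(2^{n-u})$ terminal pairs and $O(2^{n-u})$ other vertices. At most $2\cdot2^{(1-\theta)n}=O(2^{n-u})$ arcs are incident to terminals, and there are at most $g2^{n-u+H(2\beta)n}$ other arcs. Thus
\[2^{n/2-1}\leq|D|=O\big(2^{n-u+H(2\beta)n}\big)=O(2^{2n}).\]
The weights are at most $n$, and the number of layers is a constant. By Corollary~\ref{cor:pd}, constructing $D$ and testing all values of $\tau$ takes time
\[N^{1-\delta}|D|^{1+\gamma}n^{O(1)}\leq2^{\,n-\delta u+H(2\beta)n+2\gamma n}\,n^{O(1)}.\]
For each of the $q$ blocks there are at most $2^{H(3\eta)|K|}\leq2^{\delta|K|/4}$ choices of $U_0$. So, up to polynomial factors, the logarithm of the total time is at most
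\[n+\frac{\delta|K|}4-\frac{3\delta|K|}4+\frac{\delta n}{8q}+\frac{\delta n}{8q}\ \leq\ n-\frac{\delta n}{4q}+1,\]
where we used $|K|\geq n/q-1$.\qed
\end{proof}

\section{A Reduction from {\sc Max-SAT}}\label{sec:sat}

We next prove Theorem~\ref{thm:main}(ii). We want a layered graph with about $2^{n/2}$ vertices and arcs, so a vertex can hold only half of an assignment. We view the assignment as two vectors of integers, $y$ and $d$, and let coordinate $i$ of the current vertex run through $y_i,y_i+d_i,y_i+2d_i,\ldots$. An arc that advances a few coordinates reveals both $y_i$ and $d_i$ for each of them, so it can evaluate the clauses on these variables. A quadratic penalty forces all steps in a coordinate to be equal.

\myparagraph{Some Definitions} Let $\delta=1-\log c-\gamma\in(0,1)$, $\eta=\delta/4$ and $\kappa=1/(2\log(2e/\eta))$. Consider $m$ clauses of width at most $p$, where $1\leq p\leq\kappa\log n$. We may assume that $m\leq2^n$, since otherwise exhaustive search takes time $m^{O(1)}$. It suffices to decide, for a given $0\leq\tau_0\leq m$, whether some assignment falsifies at most $\tau_0$ clauses. An optimal assignment is then found by fixing the variables one at a time, where a fixed variable is kept as a dummy variable.

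Let $B=\lceil p/\eta\rceil$ and $b=\lceil n/(2B)\rceil$, and write $J=\{0,\ldots,2^b-1\}$. After adding dummy variables, split the variables into $2B$ groups of $b$ variables. An assignment is then a pair $(y,d)\in J^B\times J^B$, and we say that the variables encoded by $y_i$ and $d_i$ have {\em index} $i$.

Let $I_1,\ldots,I_L$ be all the $p$-subsets of $\{1,\ldots,B\}$. Since $B\leq2p/\eta$,
\[L={B\choose p}\leq(2e/\eta)^p\leq\sqrt n.\]
Allocate each clause to one set $I_j$ that contains the indices of all its variables. Every index belongs to the same number $R\leq L$ of these sets. Let $r_j(i)$ be the number of sets among $I_1,\ldots,I_{j-1}$ that contain $i$. Finally, let
\[\Lambda=m+1,\qquad T=(R+1)2^b,\qquad{\cal Z}=\{0,\ldots,T-1\}^B.\]

\myparagraph{The Construction} The graph $D$ is $\ell$-layered with $\ell=L+B$, and each layer is a copy of $\cal Z$. For each $y\in J^B$, the terminals $s_y$ and $t_y$ are the copies of $y$ in the first and in the last layer. There are two kinds of arcs.
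\begin{itemize}
\item {\em Forward arcs}, from layer $j-1$ to layer $j$, for $1\leq j\leq L$. Take $z\in{\cal Z}$ and steps $e_i\in J$ for $i\in I_j$. Let $z'$ be obtained from $z$ by adding $e_i$ to coordinate $i$ for each $i\in I_j$, and let $\xi_i=z_i-r_j(i)e_i$. If $z'\in{\cal Z}$ and $\xi_i\in J$ for all $i\in I_j$, add the arc $z\rightarrow z'$. Its weight is
\[\Lambda R\sum_{i\in I_j}e_i^2+\phi,\]
where $\phi$ is the number of clauses allocated to $I_j$ that are falsified when $(y_i,d_i)=(\xi_i,e_i)$ for all $i\in I_j$.
\item {\em Return arcs}, from layer $L+i-1$ to layer $L+i$, for $1\leq i\leq B$. For $z\in{\cal Z}$ and $v\in J$, add an arc from $z$ to the vector obtained by replacing $z_i$ with $v$. Its weight is $\Lambda(T^2-(z_i-v)^2)\geq0$.
\end{itemize}
The threshold is $\tau=\Lambda BT^2+\tau_0$.

\myparagraph{Correctness and Running Time} We first relate paths to assignments.

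\begin{lemma}\label{lem:sat}
There is $y\in J^B$ with $\dist(s_y,t_y)\leq\tau$ if and only if some assignment falsifies at most $\tau_0$ clauses.
\end{lemma}

\begin{proof}
Consider a path from $s_y$ to $t_y$. Let $e_{i,1},\ldots,e_{i,R}$ be the steps that its forward arcs make in coordinate $i$. In layer $L$ this coordinate equals $y_i+\sum_re_{i,r}$. Only one return arc changes it, and the path ends at $t_y$, so this arc replaces it with $y_i$. Let $\Phi\geq0$ be the sum of the terms $\phi$ along the path. The weight of the path is
\begin{align*}
&\Lambda BT^2+\Lambda\sum_{i=1}^B\Big(R\sum_{r}e_{i,r}^2-\big(\sum_re_{i,r}\big)^2\Big)+\Phi\\
&\qquad=\Lambda BT^2+\Lambda\sum_{i=1}^B\sum_{r<r'}(e_{i,r}-e_{i,r'})^2+\Phi.
\end{align*}
Suppose that this weight is at most $\tau$. Since $\tau_0<\Lambda$, all steps in coordinate $i$ have a common value $d_i$, for every $i$. Then coordinate $i$ equals $y_i+r_j(i)d_i$ in layer $j-1$, so the $j$-th forward arc has $(\xi_i,e_i)=(y_i,d_i)$ for all $i\in I_j$. Hence $\Phi$ is the number of clauses falsified by $(y,d)$, and $\Phi\leq\tau_0$.

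Conversely, given an assignment $(y,d)$, start at $s_y$, always make the step $d_i$ in coordinate $i$, and then return to $y$. All coordinates stay below $T$, and $\xi_i=y_i\in J$ at each step, so the required arcs exist. The weight of this path is $\Lambda BT^2$ plus the number of clauses falsified by $(y,d)$.\qed
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:main}(ii).}
We have $B=O(\log n)$, $n/2\leq bB\leq n/2+B$, and $R+1\leq\sqrt n+1$. Thus both $N=2^{bB}$ and $|{\cal Z}|=(R+1)^B2^{bB}$ are $2^{n/2+o(n)}$. Each vertex has at most $2^{pb}\leq2^{\eta n/2+p}$ outgoing arcs, and $\ell=O(\sqrt n)$. Therefore
\[2^{n/2}\leq|D|\leq2^{(1+\eta)n/2+o(n)}.\]
The weights are at most $2^{O(n)}=|D|^{O(1)}$, and $D$ can be constructed in time $2^{(1+\eta)n/2+o(n)}m^{O(1)}$. By Corollary~\ref{cor:pd}, the logarithm of the time needed to solve this instance of {\sc Pair Distance} is at most
\[\frac n2\big(\log c+(1+\gamma)(1+\eta)\big)+o(n)\ \leq\ \frac n2\,(2-\delta+2\eta)+o(n)\ =\ \Big(1-\frac\delta4\Big)n+o(n),\]
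where we used $\gamma<1$. Lemma~\ref{lem:sat} completes the proof.\qed

\section{A Reduction from {\sc $\ell$-Cycle}}\label{sec:cycle}

It remains to prove Theorem~\ref{thm:main}(iii). Fix $\ell\geq2$, and take a directed graph with $M$ arcs and no isolated vertices. By the deterministic color coding of Alon et al.\ \cite{ayz}, we can compute in time $M(\log M)^{O(1)}$ a family of $O(\log M)$ colorings of the vertices with $0,\ldots,\ell-1$, such that every set of $\ell$ vertices gets distinct colors in one of them. We also try all $\ell!$ permutations of the colors. Then every cycle of length $\ell$ is colored $0,1,\ldots,\ell-1$, in this order, by one of the colorings.

For each coloring, keep only the arcs from color $j$ to color $j+1\pmod\ell$. Split each vertex $v$ of color $0$ into a terminal $s_v$, which keeps the outgoing arcs, and a terminal $t_v$, which keeps the incoming arcs. The result is an $\ell$-layered graph $D$ with $N\leq|D|=O(M)$. A path from $s_v$ to $t_v$ corresponds to a cycle of length $\ell$ through $v$, which is simple because its vertices have distinct colors. Conversely, every cycle of length $\ell$ gives such a path for one of the colorings.

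Give all arcs weight $0$, and let $\tau=0$. By Corollary~\ref{cor:pd}, the total running time is $M^{1+\gamma+\log c}(\log M)^{O(1)}$. As $\gamma+\log c<1$, this is $O(M^{2-\epsilon})$ for $\epsilon=(1-\gamma-\log c)/2$, which does not depend on $\ell$. This completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
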